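\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\QC}{Q_{\C}}
\newcommand{\uF}{\underline F}
\newcommand{\hR}{\widehat R}
\newcommand{\bd}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{definition}{\sf Definition}
\newtheorem{theorem}{\sf Theorem}
\newtheorem{proposition}{\sf Proposition}
\newtheorem{corollary}{\sf Corollary}
\newtheorem{lemma}{\sf Lemma}

\title{\bf Classification of Universal Vertex-IRF Transformations\\
for Quantum Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the universal Vertex-IRF transformations of the standard IRF
cocycle of $U_q(\g)$, for every indecomposable symmetrizable Kac--Moody
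algebra $\g$ and every $q$ which is not a root of unity. They exist only in
types $A_r$ and $A_r^{(1)}$. In the affine case there is, up to Cartan gauge
transformations, exactly one for each cyclic orientation of the Dynkin
diagram, and its Vertex cocycle is the Belavin--Baxter one with
$\aleph=\pm1$. This proves a conjecture of Buffenoir, Roche and Terras, once
the value $\aleph=-1$ is added to its statement. We also show that the
dynamics of the IRF cocycle cannot be removed only in part.
\end{abstract}

\section{Introduction}

Elliptic solutions of the Quantum Yang--Baxter Equation occur in statistical
mechanics in two forms, Vertex models and Interaction-Round-a-Face (IRF)
models. Baxter \cite{Bax} transformed the 8-Vertex model into an IRF model,
and Jimbo, Miwa and Okado \cite{JMO} did the same for Belavin's model of type
$A_r^{(1)}$. Since the work of Felder \cite{Fe}, IRF weights are viewed as
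solutions of a dynamical version of the equation.

Both families have universal versions, obtained by twisting $U_q(\g)$ with a
dynamical cocycle. The standard IRF cocycle $\uF$ exists for every
symmetrizable Kac--Moody algebra \cite{Bab,ABRR,JKOS}. Vertex cocycles $J$
come from Belavin--Drinfeld data. They include the Cremmer--Gervais cocycle in
type $A_r$ \cite{ESS}, and the Belavin--Baxter cocycles in type $A_r^{(1)}$,
which are labelled by an integer $\aleph$ prime to $r+1$ \cite{JKOS,ESV}. A
universal Vertex-IRF transformation \cite{EN} is a solution $M$ of the
generalized coboundary equation
\begin{equation}\label{CB}
 \Delta(M(\lambda))\,J(\lambda)=\uF(\lambda)\,M_1(\lambda+h_2)\,M_2(\lambda).
\end{equation}

For which $\g$ and $J$ does $M$ exist? In finite type, Balog, D\c{a}browski
and Feh\'er \cite{BDF} answered the classical version of this question: $\g$
must be $A_r$, and the constant $r$-matrix must be that of Cremmer and
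Gervais. Buffenoir, Roche and Terras \cite{BRT1} constructed the corresponding
quantum element $M$, and Kalmykov \cite{Ka} has interpreted its rational
analogue by Whittaker reduction. In affine type, the main result of
\cite{BRT2} is the construction of $M$ for $\g=A_r^{(1)}$ and $\aleph=1$.
Conjecture~1 of that paper states that this is the only affine case in which
$M$ exists. We are not aware of any later progress on it.

In this article we solve \eqref{CB} for all indecomposable symmetrizable $\g$
(Theorem~\ref{main}). The conjecture follows (Corollary~\ref{conj}), with two
necessary amendments: $\aleph=-1$ is also possible, and $J$ is determined only
up to Cartan gauge transformations. The theorem covers the twisted affine and
the indefinite types as well, and it describes all the solutions $M$. The
parameter $q$ is fixed, and no classical limit is taken. We do not assume that
$J$ comes from a Belavin--Drinfeld triple or from a translation datum in the
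sense of \cite{BRT2}.

From \cite{BRT1,BRT2} we borrow the Gauss decomposition of $M$, the auxiliary
element called $Z$ below, the product formulas, and the use of Sevostyanov's
characters \cite{Sev}. What is new is the necessity argument, which recovers
the Dynkin diagram from the dependence of $M$ on $\lambda$. The existence of
$M$ for $\aleph=1$ and for the Cremmer--Gervais cocycle is due to
\cite{BRT2,BRT1}. We include a short proof of existence, in which a
computation on generators replaces their hexagonal relation.

The plan is as follows. Section~2 collects facts on quantum Kac--Moody
algebras. Section~3 defines the cocycles and states the main theorem. In
Section~4 we derive linear equations for the Gauss factors of $M$. They give
the necessity and uniqueness statements in Section~5, and the existence
statement in Section~6. Two technical proofs are placed in the Appendix.

\section{Results on Quantum Kac--Moody Algebras}

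\subsection{Definitions and completions}

Let $\g$ be the Kac--Moody algebra of an indecomposable symmetrizable Cartan
matrix $(a_{kl})_{k,l\in I}$. Let $\alpha_k\in\h^*$ be the simple roots, $Q$
the root lattice and $\QC$ its complex span. The nondegenerate invariant form
on $\h^*$ is normalized so that the $(\alpha_k,\alpha_k)/2$ are coprime
positive integers. We fix $q\in\C^\times$, not a root of unity, and a value of
$\log q$.

The algebra $U_q(\g)$ is generated by $e_k$, $f_k$ and the meromorphic
functions $c(\lambda,h)$ on $\h^*\times\h^*$, which we call \emph{Cartan
elements}. Here $\lambda$ is the dynamical parameter and $h$ is the weight.
With $K_k=q^{(\alpha_k,h)}$,
\begin{gather*}
 c(\lambda,h)e_k=e_kc(\lambda,h+\alpha_k),\quad
 c(\lambda,h)f_k=f_kc(\lambda,h-\alpha_k),\quad
 [e_k,f_l]=\delta_{kl}(K_k-K_k^{-1}),\\
 \Delta e_k=e_k\otimes K_k+1\otimes e_k,\quad
 \Delta f_k=f_k\otimes1+K_k^{-1}\otimes f_k,\quad
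 \Delta c=c(\lambda,h_1+h_2).
\end{gather*}
As in \cite{Lu}, the subalgebras $U^+$ and $U^-$ generated by the $e_k$ and by
the $f_k$ are the quotients of free algebras by the radical of the standard
pairing. They are graded by the number of generators, and they satisfy the
Serre relations. In types $A_r$ and $A_r^{(1)}$ the Serre relations are
defining relations, by the duality of the PBW bases \cite{KT,Da}. The
quasi-$R$-matrix $\hR=1+\sum_ke_k\otimes f_k+\cdots$ satisfies
$\hR\Delta=\bar\Delta\hR$, where $\bar\Delta$ is obtained from $\Delta$ by
$K_k\mapsto K_k^{-1}$.

We work with formal series $M=\sum y\,M_{y,x}(\lambda,h)\,x$, where $x$ and
$y$ run over weight bases of $U^+$ and $U^-$. In tensor powers we use the same
ordering in each factor, with meromorphic coefficients in
$(\lambda,h_1,h_2,\dots)$. The \emph{total degree} of a term is its degree in
the $e_k$ minus its degree in the $f_k$. A series is \emph{triangular} if it
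has the form $\sum(1\otimes y)\,c_{y,x}\,(x\otimes1)$ with $\deg x=\deg y$ and
with nonzero Cartan part $c_{1,1}$. Any series can be multiplied on the left
by a series in the $f_k$, on the right by a series in the $e_k$, and on either
side by a triangular series, since each coefficient of the product is a finite
sum. The coboundaries and the zero degree cocycles of \cite{BRT2} are such
series, with $x_k=q^{\lambda(h_{\alpha_k})}$.

\subsection{Twisted generators and skew derivations}

Let $\sigma$ be a bilinear form on $\h^*$, and
$\omega(\mu,\nu)=\sigma(\mu,\nu)-\sigma(\nu,\mu)$. We set
\begin{gather*}
 S=q^{\sigma(h_1,h_2)},\qquad \Delta_S=S^{-1}\Delta S,\qquad \hR_S=S^{-1}\hR S,\qquad
 E_k=q^{\sigma(h,\alpha_k)}e_k,\qquad F_k=f_kq^{-\sigma(\alpha_k,h)},\\
 \phi_k^\pm(\mu)=q^{\pm(\alpha_k,\mu)-\omega(\alpha_k,\mu)},\qquad
 K_k^\pm=\phi_k^\pm(h),\qquad
 q_{kl}=\phi_k^+(\alpha_l)=\phi_l^-(\alpha_k)^{-1}.
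\end{gather*}
Then $q_{kk}=q^{(\alpha_k,\alpha_k)}$, $q_{kl}q_{lk}=q_{kk}^{a_{kl}}$, and
\[
 [E_k,F_l]=\delta_{kl}(K_k^+-K_k^-),\quad
 \Delta_SE_k=E_k\otimes K_k^++1\otimes E_k,\quad
 \Delta_SF_k=F_k\otimes1+K_k^-\otimes F_k .
\]
Moreover $\hR_S\Delta_S=\bar\Delta_S\hR_S$, where $\bar\Delta_S$ has $K_k^+$
and $K_k^-$ exchanged. Let $\U^\pm=\bigoplus_n\U_n^\pm$ be the graded
$\C$-algebras generated by the $E_k$ and by the $F_k$. The Serre relations read
$\prod_{s=0}^{-a_{kl}}(\mathrm L-q_{kl}q_{kk}^s\mathrm R)E_l=0$, where
$\mathrm L$ and $\mathrm R$ are left and right multiplication by $E_k$. The
same holds for the $F_k$, with $q_{lk}$ in place of $q_{kl}$.

Define $\partial_k^\pm$ on $\U^+$ and $\bd_k^\pm$ on $\U^-$ by
\begin{equation}\label{comm}
 [x,F_k]=K_k^+\partial_k^+x-K_k^-\partial_k^-x,\qquad
 [E_k,y]=(\bd_k^+y)K_k^+-(\bd_k^-y)K_k^- .
\end{equation}
With $\ad_k^\pm(x)=(K_k^\pm)^{-1}xK_k^\pm$ we have
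$\partial_k^\pm(xx')=\partial_k^\pm(x)x'+\ad_k^\pm(x)\partial_k^\pm x'$.
Induction on the degree gives
\begin{gather}
 \partial_k^+\partial_l^-=q_{kl}\,\partial_l^-\partial_k^+,\label{dd}\\
 (\partial_k^+\otimes\id)\Delta_S(x)=(1\otimes K_k^+)\Delta_S(\partial_k^+x),\qquad
 \Delta_S(y)=y\otimes1+\sum_k(\bd_k^-y)K_k^-\otimes F_k+\cdots,\label{cop}
\end{gather}
where the omitted terms have degree at least two in the second factor. On
tensors, $\partial_k^\pm$ and $\ad_k^\pm$ act in the first factor and
$\bd_k^\pm$ in the second. The intertwining relation for $F_k$ gives
\begin{equation}\label{dR}
 \partial_k^+\hR_S=F_{k,2}\,\hR_S,\qquad
 \partial_k^-\hR_S=\ad_k^-(\hR_S)\,F_{k,2}.
\end{equation}
Since the pairing is nondegenerate, only the scalars are killed by all the
$\partial_k^+$, or by all the $\bd_k^+$ \cite[1.2.15]{Lu}.

\begin{lemma}\label{inj}
Let $\tau$ be an injective map from a subset of $I$ to $I$, and let $n\ge1$.
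Consider the system $\partial_k^+x=c_k\partial_{\tau k}^-x$ $(k\in I)$ for
$x\in\U_n^+$, with right-hand side $0$ if $\tau k$ is undefined. It has only
the zero solution in each of the following cases:
\begin{enumerate}
\item[(a)] $\tau=\id$, and $(c_k)$ lies outside a proper algebraic subset;
\item[(b)] $\tau$ has no cycle;
\item[(c)] $\tau$ is a cyclic permutation of $I$, and $\prod c_k\neq0$ lies outside a finite set.
\end{enumerate}
Statement (a) also holds for the $\bd_k^\pm$ on $\U^-_n$.
\end{lemma}

\begin{proof}
The system has only the zero solution for $c=0$, hence for $c$ in a Zariski
neighbourhood of $0$. This proves (a). Rescaling the generators replaces $c_k$
by $c_kt_k/t_{\tau k}$, with arbitrary $t_k\ne0$. In case (b) this makes $c$
as small as we wish. In case (c) it makes all the $c_k$ equal, and the line of
such $c$ passes through $0$.
\end{proof}

\section{Results on Dynamical Quantum Groups}

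\subsection{IRF and Vertex cocycles}\label{cocycles}

Let $B(\lambda)=q^{(h,h)+2(\lambda,h)}$. The standard IRF cocycle
\cite{ABRR,JKOS} is the unique triangular series with Cartan part $1$ such that
\begin{equation}\label{ABRR}
 \hR\,\uF(\lambda)=B_2(\lambda)\,\uF(\lambda)\,B_2(\lambda)^{-1}.
\end{equation}
It has weight zero and satisfies the dynamical cocycle equation
\begin{equation}\label{QDCE}
 (\Delta\otimes\id)(\uF)\,\uF_{12}(\lambda+h_3)=(\id\otimes\Delta)(\uF)\,\uF_{23}.
\end{equation}
By \eqref{ABRR}, the coefficients of $\Phi=S^{-1}\uF S$ in
$\U^+\otimes\U^-$ are functions of $\lambda+h_2$, and
\[
 \Phi=1+\sum_l(E_l\otimes F_l)\,\Phi_l(\lambda+h_2)+\cdots,\qquad
 \Phi_l=\frac{\phi_l^+}{q_{ll}\phi_l^--\phi_l^+}.
\]

For $\g=A_r^{(1)}$, let $I=\Z/(r+1)$ and $\tau k=k+\aleph$, with $\aleph$
prime to $r+1$. For $\g=A_r$, let $I=\{1,\dots,r\}$ and $\tau k=k+\aleph$
with $\aleph=\pm1$, whenever this lies in $I$. In both cases we call $\tau$ an
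\emph{orientation} if $\aleph=\pm1$. There are two orientations if $r\geq2$,
and one if $r=1$. Choose $\sigma$ satisfying the Belavin--Drinfeld condition
\begin{equation}\label{BD}
 \phi_k^+=\phi_{\tau k}^-\ \text{ on }\QC,\qquad\text{that is,}\qquad
 \omega(\alpha_k-\alpha_{\tau k},\cdot)=(\alpha_k+\alpha_{\tau k},\cdot)\ \text{ on }\QC .
\end{equation}
This determines $\omega$ on $\QC$, because the $\alpha_k-\alpha_{\tau k}$ span
a hyperplane of $\QC$. For an orientation the solution is
\begin{equation}\label{omega}
 \omega(\alpha_k,\alpha_l)=\delta_{l,\tau k}-\delta_{k,\tau l},\qquad
 q_{kl}=q^{2\delta_{kl}-2\delta_{l,\tau k}} .
\end{equation}
Put $c_k=\phi_k^+/\phi^-_{\tau k}$, and $c_k=0$ if $\tau k$ is undefined.
These functions are $\QC$-invariant. In the affine case
$\prod c_k=q^{2(\delta,\cdot)}$, where $\delta=\sum\alpha_k$. By \eqref{BD},
$q_{\tau k,\tau l}=q_{kl}$. So there is an endomorphism $\theta$ of $\U^+$
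with $\theta(E_{\tau k})=c_kE_k$ which kills the other generators, and
\begin{equation}\label{dtheta}
 \partial_k^\pm\theta=c_k\,\theta\,\partial_{\tau k}^\pm .
\end{equation}
The operator $1-\theta$ is invertible in each positive degree. Evaluating the
$c_k$ at $\lambda+h_2$, we define a triangular series $J_\tau$ with Cartan part
$S$ by
\begin{equation}\label{Jtau}
 J_\tau=S\,j,\qquad j=\theta_1(\hR_S\,j)=\prod_{n\ge1}\theta_1^n(\hR_S).
\end{equation}
For $S=S^{(1)}$ as in \cite[\S3.3]{BRT2}, this is the product formula given
there for the Belavin--Baxter cocycle with label $\aleph$ and for the
Cremmer--Gervais cocycle.

\subsection{The coboundary problem}

\begin{definition}
A \emph{solution} is a pair $(M,J)$ satisfying \eqref{CB}, with $M_{1,1}\ne0$
and $J$ triangular. It is \emph{adapted} to a subspace $L\subset\QC$ if
$J(\lambda+\beta)=J(\lambda)$ for all $\beta\in L$, and all the weights of $M$
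lie in $L$. It is of \emph{Vertex type} if it is adapted to $\QC$.
\end{definition}

Thus $J$ has its dynamics in $L^\perp\subset\h$, and $M$ commutes with
$L^\perp$, as is required in \cite{EN}. Vertex type means only that the
dynamics of $J$ lies in the centre of $\g$, as in \cite{BRT2}. For the
cocycles considered in \cite{BRT2}, adaptedness is no restriction, by the
following result, which is proved in the Appendix.

\begin{proposition}\label{adapted}
Let $(M,J)$ be a solution. Assume that $J$ satisfies the cocycle equation
\eqref{QDCE}, and that it depends on $\lambda$ rationally through finitely many
$q^{(\lambda,\xi)}$ with $(\xi,Q)\subset\mathbb Q$. Then $(M,J)$ is adapted to
the span of the weights of $M$.
\end{proposition}

Let $g(\lambda)$ and $u(\lambda,h)$ be nonzero meromorphic functions, with $u$
invariant under $\lambda\mapsto\lambda+L$. The \emph{Cartan gauge
transformation}
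\[
 M\mapsto\frac{g(\lambda+h)}{g(\lambda)}\,M\,u,\qquad
 J\mapsto\Delta(u)^{-1}J\,u_1(\lambda+h_2)\,u_2
\]
preserves the solutions adapted to $L$.

There is one more symmetry. The map $e_k\mapsto e_k$, $f_k\mapsto-f_k$
identifies $U_{q^{-1}}(\g)$ with $U_q(\g)$. It turns the coproduct into
$\bar\Delta$, the quasi-$R$-matrix into $\hR^{-1}$ and, by \eqref{ABRR}, the
IRF cocycle into $\hR\uF$. Hence
\begin{equation}\label{bar}
 (M,J)\text{ is a solution for }q\iff(M,\hR J)\text{ is a solution for }q^{-1}.
\end{equation}
For a fixed function $S$, this exchanges $\phi_k^+$ and $\phi_k^-$.

\begin{theorem}\label{main}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra, and let $q$ not
be a root of unity.
\begin{enumerate}
\item Let $(M,J)$ be a solution adapted to $L$. Then either $L=\QC$, or $L$ is
orthogonal to $Q$ and $M$ is a Cartan element.
\item A solution of Vertex type exists if and only if $\g$ is of type $A_r$ or
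$A_r^{(1)}$.
\item Up to Cartan gauge transformations, the solutions of Vertex type are the
following. For $A_r^{(1)}$ there is exactly one for each orientation $\tau$,
and $J=J_\tau$. For $A_r$ there are exactly two for each orientation $\tau$,
with $J=J_\tau$ and $J=\hR^{-1}J_\tau'$, where $J'_\tau$ is the series
\eqref{Jtau} for $q^{-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{conj}
Let $\g$ be affine and let $J$ be a cocycle of Vertex type. There is a
generalized coboundary between $\uF$ and $J$ if and only if $\g=A_r^{(1)}$ and
$J$ is a Cartan gauge transform of the Belavin--Baxter cocycle with $\aleph=1$
or $\aleph=r$. There is none for the Belavin--Baxter cocycles with
$1<\aleph<r$.
\end{corollary}

The proof occupies Sections 4 to 6.

\section{Gauss Decomposition of a Coboundary}

Let $(M,J)$ be a solution adapted to $L$. The next lemma is proved in the
Appendix.

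\begin{lemma}\label{normal}
There is a skew form on $L$ with the following property. For any $\sigma$ such
that $\omega|_L$ is this form, a Cartan gauge transformation brings $M_{1,1}$
to $q^{\sigma(h,\lambda)}$.
\end{lemma}

We fix such a $\sigma$ and write $M=q^{\sigma(h,\lambda)}N$ and $J=Sj$. Since
$\uF$ has weight zero, \eqref{CB} becomes
\begin{equation}\label{CBN}
 \Delta_S(N)\,j=\Phi\,N_1(\lambda+h_2)\,N_2 .
\end{equation}
The Cartan parts of $N$ and $j$ are $1$. From now on, series are expanded in
bases of $\U^\pm$. On $\U^-$-valued functions of $z\in\h^*$ we define
\[
 \nabla_l=q_{ll}\,\phi_l^-(z)\,\bd_l^--\phi_l^+(z)\,\bd_l^+ .
\]
By Lemma~\ref{inj}(a), the $\nabla_l$ have no common kernel in positive degree.

\begin{lemma}\label{gauss}
We have $N=N_-\,a(\lambda)$ with $N_-=b(\lambda+h)$. Here
$a(\lambda)=1+\sum_ka_k(\lambda)E_k+\cdots$ is a series in $\U^+$, and
$b(z)=1+\sum_kF_kb_k(z)+\cdots$ is a series in $\U^-$. There are constants
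$\beta_l$ such that
\begin{equation}\label{eqb}
 \nabla_l\,b(z)=\beta_l\,b(z-\alpha_l),
\end{equation}
and these constants determine $b$.
\end{lemma}

\begin{proof}
Compare the terms $(y\otimes1)c(1\otimes x)$ in \eqref{CBN}. Only the Cartan
parts of $j$ and $\Phi$ contribute, so
\[
 N_{y,x}(\lambda,h_1+h_2)=N_{y,1}(\lambda+h_2,h_1)\,N_{1,x}(\lambda,h_2).
\]
For $y=1$ this shows that $N_{1,x}$ does not depend on $h$. For $x=1$ it shows
that $N_{y,1}$ is a function of $\lambda+h$. The factorization follows.

Next compare the terms with no generator $E_k$ and with second factor $F_l$.
Put $z'=\lambda+h_2$ and $z=z'+h_1$. By \eqref{comm} and \eqref{cop},
\[
 \phi_l^-(h_1)\bd_l^-b(z)=b_l(z')\,b(z-\alpha_l)
 +\Phi_l(z')\big(\phi_l^+(h_1)\bd_l^+-\phi_l^-(h_1)\bd_l^-\big)b(z).
\]
Multiplying by $(q_{ll}\phi_l^--\phi_l^+)(z')$ gives \eqref{eqb} with
$\beta_l=(q_{ll}\phi_l^--\phi_l^+)(z')\,b_l(z')$. As $z$ and $z'$ are
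independent, $\beta_l$ is constant. Equation \eqref{eqb} determines $b$ degree
by degree.
\end{proof}

Let $H_l$ be the hyperplane $2(\lambda,\alpha_l)=(\alpha_l,\alpha_l)$. For
$\lambda\in H_l$ we write $\lambda'=\lambda-\alpha_l$ and
$\eta=-\beta_l/\phi_l^+(\lambda)$. On $H_l$ we have
$\phi_l^+(\lambda)=q_{ll}\phi_l^-(\lambda)$. Hence
$[E_l,y]=-\phi_l^+(\lambda)^{-1}\nabla_ly$, with $z=\lambda+h$ placed on the
right. So \eqref{eqb} is equivalent to
\begin{equation}\label{reflb}
 E_l\,N_-(\lambda)=N_-(\lambda')\,(E_l+\eta),\qquad\lambda\in H_l .
\end{equation}
Let $\mathcal Z$ be the space of series in two factors which have no $E_k$ in
the second factor, and which depend on $(\lambda,h_2)$ only through
$z=\lambda+h_2$. In the same way, for $Z\in\mathcal Z$ the relation
\begin{equation}\label{reflZ}
 (\Delta_SE_l+\eta)\,Z(\lambda)=Z(\lambda')\,(E_{l,2}+\eta),\qquad\lambda\in H_l,
\end{equation}
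is equivalent to
\begin{equation}\label{eqZ}
 \nabla_lZ(z)=\big(E_l\otimes\phi_l^+(\lambda+h)\big)Z(z)
 +\beta_l\big(Z(z-\alpha_l)-Z(z)\big).
\end{equation}

\begin{lemma}\label{Zlemma}
Let $a(\lambda)$ be any series in $\U^+$, let $b$ satisfy \eqref{eqb} with
constant term $1$, and let $N=N_-a$. Then
\begin{equation}\label{Z2}
 Z=\Delta_S(N_-)^{-1}\,\Phi\,N_1(\lambda+h_2)\,N_{-,2}
\end{equation}
is the unique element of $\mathcal Z$ which satisfies \eqref{reflZ} for all $l$
and whose part of degree zero in the second factor is $a(z)\otimes1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{reflF}
 \Delta_S(E_l)\,\Phi(\lambda)=\Phi(\lambda')\,E_{l,2},\qquad\lambda\in H_l .
\end{equation}
On $H_l$ we have $B(\lambda')^{-1}E_l=E_lB(\lambda)^{-1}$ and
$B(\lambda')^{-1}K_l^-=K_l^+B(\lambda)^{-1}$. By \eqref{ABRR} and
$\hR_S\Delta_S=\bar\Delta_S\hR_S$, the difference $\Theta$ of the two sides of
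\eqref{reflF} satisfies
$B_2(\lambda')^{-1}\hR_S\Theta=\Theta B_2(\lambda)^{-1}$. Suppose
$\Theta\ne0$, and take a nonzero component of minimal degree in the first
factor, with weights $(\gamma,\alpha_l-\gamma)$. Then $\gamma\ne0$, because the
part of $\Theta$ of degree zero vanishes. The equation forces
$B(\lambda',h+\alpha_l-\gamma)=B(\lambda,h)$ for all $h$, which is false for
$\gamma\neq0$. This proves \eqref{reflF}.

The series \eqref{Z2} lies in $\mathcal Z$, and its part of degree zero in the
second factor is $a(z)\otimes1$. To obtain \eqref{reflZ}, move
$\Delta_SE_l+\eta$ through the four factors in turn. This uses \eqref{reflb},
then \eqref{reflF}, then $E_{l,2}N_1(\lambda+h_2)=N_1(\lambda'+h_2)E_{l,2}$,
and then \eqref{reflb} again. Uniqueness follows from \eqref{eqZ}, by induction
on the degree in the second factor.
\end{proof}

With $Z$ given by \eqref{Z2}, equation \eqref{CBN} is equivalent to
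\begin{equation}\label{Z1}
 Z=\Delta_S(a(\lambda))\;j\;a_2(\lambda)^{-1}.
\end{equation}
In particular $j$ is the part of $Z$ of total degree zero. So $j$ is
determined by $N$, and it lies in $\mathcal Z$. Write
$Z=a(z)\otimes1+\sum_lZ_l(z)\otimes F_l+\cdots$. The lowest component of
\eqref{eqZ} is
\begin{equation}\label{B}
 \beta_l\big(a(z-\alpha_l)-a(z)\big)=q_{ll}\phi_l^-Z_l-\phi_l^+\,(Z_l+E_la).
\end{equation}
It shows that $Z_l$ does not depend on $h_1$. The part of $Z_l$ of degree one
is $\sum_ij_{il}(z)E_i$, where $j_{il}$ is the coefficient of $E_i\otimes F_l$
in $j$. Hence
\begin{equation}\label{B1}
 \beta_l\big(a_i(z-\alpha_l)-a_i(z)\big)=q_{ll}\,j_{il}\,\phi_l^--(j_{il}+\delta_{il})\,\phi_l^+ .
\end{equation}
Let $\pi$ delete the terms containing some $F_k$ in the second factor. From
\eqref{Z1} we get
\begin{equation}\label{plus}
 \pi\big(\Delta_S(a(\lambda))\,j\big)=a_1(\lambda+h_2)\,a_2(\lambda).
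\end{equation}
The coefficient of $E_i$ in the first factor is
\begin{equation}\label{A}
 K_i^+\partial_i^+a(\lambda)+\sum_k[a(\lambda),F_k]\,j_{ik}(\lambda+h)
 =a_i(\lambda+h)\,a(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
If $\beta_l=0$, then \eqref{B1} gives $j_{ll}=\Phi_l$. This function is
$L$-invariant only if $(\alpha_l,L)=0$. If $\beta_l\ne0$, then $-\alpha_l$ is a
weight of $M$, so $\alpha_l\in L$. Therefore $(\alpha_l,L)\neq0$ implies
$\beta_l\ne0$ and $\alpha_l\in L$. The Dynkin diagram is connected, so either
$L=\QC$ and all the $\beta_l$ are nonzero, or $(Q,L)=0$.

In the second case no $\alpha_l$ lies in $L$, so all the $\beta_l$ and $a_l$
vanish. Then $b=1$ by Lemma~\ref{gauss}, and $j_{ik}=\delta_{ik}\Phi_i$ by
\eqref{B1}. Let $x$ be a component of $a$ of weight $\gamma\neq0$. Equation
\eqref{A} gives
$\partial_i^+x=q_{ii}q^{2(\alpha_i,\lambda-\gamma)}\partial_i^-x$ for all $i$.
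By Lemma~\ref{inj}(a), $x=0$. Thus $N=1$.
\end{proof}

\section{Classification of the Solutions of Vertex Type}

Now let $L=\QC$, so that all the $\beta_l$ are nonzero. Conjugation of $M$ by
$q^{(\xi,h)}$ is a Cartan gauge transformation. It fixes $M_{1,1}$ and
multiplies $\beta_l$ by $q^{-(\xi,\alpha_l)}$. We may therefore assume that
\begin{equation}\label{beta}
 \beta_l=(1-q_{ll}^{-1})^{-1}.
\end{equation}

\subsection{The equations of degree one}

A function $f$ on $\h^*$ has \emph{multiplier} $v\in\mathrm{Hom}(Q,\C^\times)$
if $f(z+\gamma)=v(\gamma)f(z)$ for all $\gamma\in Q$. Nonzero functions with
distinct multipliers are linearly independent. For a finite sum $f$ of such
functions, we write $f^v$ for the component with multiplier $v$.

Let $v_k^\pm$ be the restriction of $\phi_k^\pm$ to $Q$. Evaluation at
$\alpha_k$ shows that $v_k^+\ne v_k^-$. For $k\ne l$, either of the equalities
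$v_k^+=v_l^+$ and $v_k^-=v_l^-$ would give $q_{kl}q_{lk}=q_{kk}q_{ll}$, which is
impossible since $a_{kl}\le0$. So the $v_k^+$ are distinct, and so are the
$v_k^-$.

The $j_{ik}$ are $Q$-periodic. With $z=\lambda+h$, equation \eqref{A} reads
\begin{equation}\label{A2}
 \sum_k\Big[(j_{ik}+\delta_{ik})(z)\,\frac{\phi_k^+(z)}{\phi_k^+(\lambda)}\,\partial_k^+
 -j_{ik}(z)\,\frac{\phi_k^-(z)}{\phi_k^-(\lambda)}\,\partial_k^-\Big]a(\lambda)
 =a_i(z)\,a(\lambda).
\end{equation}
Its constant term, at a fixed generic $\lambda$, shows that $a_i$ is a finite
sum of functions with multipliers among the $v_k^\pm$. We call $v$
\emph{active} if $a_i^v\ne0$ for some $i$, and \emph{inactive} otherwise.
Separating the multipliers in \eqref{B1} and using \eqref{beta}, we find
\begin{gather}
 a_i^{v_l^+}=(j_{il}+\delta_{il})\,\phi_l^+,\qquad a_i^{v_l^-}=j_{il}\,\phi_l^-,\label{comp}\\
 v(\alpha_l)=1\quad\text{if $v$ is active and }v\ne v_l^\pm .\label{triv}
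\end{gather}
Substitute \eqref{comp} in \eqref{A2} and separate the multipliers in $z$. For
every active $v$ we obtain
\begin{equation}\label{Y}
 Y_v\,a(\lambda)=a(\lambda),\qquad
 Y_v=\sum_{k:\,v_k^+=v}\phi_k^+(\lambda)^{-1}\partial_k^+
 -\sum_{l:\,v_l^-=v}\phi_l^-(\lambda)^{-1}\partial_l^- .
\end{equation}
Each of the two sums has at most one term.

Put $\tau k=l$ if $v_k^+=v_l^-$ and this multiplier is active. Then $\tau$ is
an injective partial map without fixed points. It splits $I$ into cycles and
maximal \emph{chains} $k_1\mapsto\cdots\mapsto k_n$, with $n\geq1$.

\begin{lemma}\label{ends}
For each chain, exactly one of $v_{k_1}^-$ and $v_{k_n}^+$ is active.
\end{lemma}

\begin{proof}
Suppose that $v_{k_1}^-$ is inactive. By \eqref{comp}, $j_{k_1k_1}=0$, so
$v_{k_1}^+=v_{k_2}^-$ occurs in $a_{k_1}$. Applying \eqref{comp} along the
chain shows that every $v_{k_s}^+$ occurs in $a_{k_1}$. So $v_{k_n}^+$ is active.

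Suppose that both are active. The constant terms of \eqref{Y} give
\[
 a_{k_n}=\phi_{k_n}^+,\qquad
 a_{k_s}=\phi_{k_s}^++(\phi_{k_s}^+/\phi_{k_{s+1}}^-)\,a_{k_{s+1}}\quad(s<n),\qquad
 a_{k_1}=-\phi_{k_1}^- .
\]
Hence $v_{k_1}^-=v_{k_s}^+$ for some $s$, which contradicts the fact that $k_1$
begins the chain.
\end{proof}

We call a chain \emph{positive} if $v_{k_1}^-$ is inactive, and then $k_1$ is
its \emph{free node}. We call it \emph{negative} if $v_{k_n}^+$ is inactive,
and then $k_n$ is its free node. Recall that
$q_{kl}=v_k^+(\alpha_l)=v_l^-(\alpha_k)^{-1}$. For $k\ne l$, \eqref{triv} gives
\begin{equation}\label{qkl}
 q_{kl}=q_{kk}^{-1}=q_{ll}^{-1}\ \text{ if }l=\tau k,\qquad q_{kl}=1\ \text{ otherwise,}
\end{equation}
except possibly when $k$ is the free node of a negative chain and $l$ is the
free node of a positive chain. In that case $q_{lk}=1$ and
$q_{kl}=q^{2(\alpha_k,\alpha_l)}$. We say that two such nodes are
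\emph{linked} if $(\alpha_k,\alpha_l)\ne0$.

\subsection{The equations of degree two}

\begin{lemma}\label{nolink}
There are no linked nodes.
\end{lemma}

\begin{proof}
Suppose that there are. By \eqref{qkl} a cycle would be a connected component
of the Dynkin diagram, so there is no cycle. Thus $I=I_+\sqcup I_-$, where
$I_+$ is the union of the positive chains and $I_-$ that of the negative ones.
The active multipliers are the $v_k$, $k\in I$, where $v_k=v_k^\pm$ for
$k\in I_\pm$. Let $\psi_C$ be the inactive multiplier of the chain $C$. We call
a product $\psi_Cv_k$ \emph{forbidden}.

\smallskip\noindent\emph{Step 1. A forbidden multiplier is neither a product of
two active multipliers, nor a product $\psi_{C'}\psi_{C''}$ with $C'$, $C''$
of opposite signs.}

For $k\in I_\pm$, let $\pm\xi_k$ be the sum of the simple roots of the chain of
$k$, from the free node to $k$ inclusive. Define $n_k(v)$ by
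$v(\xi_k)=q_{kk}^{n_k(v)}$. By \eqref{qkl}, $n_k(v_l)=\delta_{kl}$. Also
$n_k(\psi_C)$ equals $-1$ on $C$, equals $0$ on the other chains of the same
sign, and is at most $0$ on the chains of opposite sign. So $\sum_kn_k$ is at
most $0$ on a forbidden multiplier, whereas it is $2$ on a product of two
active ones. Now suppose $\psi_Cv_l=\psi_{C'}\psi_{C''}$, where $C'$ has the
sign of $C$. On $C'$ the right-hand side has $n_k\leq-1$, which forces $C'=C$.
Then $v_l=\psi_{C''}$, which is absurd.

\smallskip\noindent\emph{Step 2. There are operators $\Pi^\pm$, multilinear in
the $\partial_k^\pm$ with $k\in I_\pm$, such that $\Pi^\pm a=a$.}

Take a positive chain, and start from $P_n=Y_{v_{k_n}}$, which is a multiple of
$\partial_{k_n}^+$. Suppose that $P_{s+1}$ is multilinear in
$\partial^+_{k_{s+1}},\dots,\partial^+_{k_n}$ and fixes $a$. By \eqref{dd} and
\eqref{qkl}, $P_{s+1}\partial_{k_{s+1}}^-=\kappa\,\partial^-_{k_{s+1}}P_{s+1}$
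with $\kappa=q_{k_{s+1}k_{s+1}}\ne1$. Hence
\[
 P_s=(1-\kappa)^{-1}\big(P_{s+1}Y_{v_{k_s}}-\kappa\,Y_{v_{k_s}}P_{s+1}\big)
\]
is multilinear in $\partial^+_{k_s},\dots,\partial^+_{k_n}$ and fixes $a$. Let
$\Pi^+$ be the product of the $P_1$ over all positive chains. The operator
$\Pi^-$ is built in the same way, starting from the first node of each negative
chain.

We call $\partial_k^\pm$ active or inactive according to $v_k^\pm$. By
\eqref{dd} and \eqref{qkl}, $\Pi^+$ commutes with each active $\partial_l^-$,
and $\Pi^+\partial_l^-=q_{ll}\partial_l^-\Pi^+$ for each inactive one.
Similarly $\Pi^-$ commutes with each active $\partial_k^+$, and
$\Pi^-\partial_k^+=q_{kk}^{-1}\partial_k^+\Pi^-$ for each inactive one. In
particular $\Pi^+$ and $\Pi^-$ commute.

\smallskip\noindent\emph{Step 3. The part $a^{(2)}$ of $a$ of degree two is a
finite sum of functions with multipliers, none of which is forbidden.}

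Take the part of \eqref{plus} of degree two in the first factor. Use
\eqref{cop} for $\Delta_S(a)$, and move the $F_k$ of $j$ to the left with
\eqref{comm}. For each coordinate $f(z)$ of $a^{(2)}(z)$ this gives
\[
 \sum_{k,l\in I,\ \epsilon,\epsilon'=\pm}\rho_{kl}^{\epsilon\epsilon'}(z,h_1)\,
 (\phi_k^\epsilon\phi_l^{\epsilon'})(z-\lambda)\;
 \partial_k^\epsilon\partial_l^{\epsilon'}a(\lambda)=f(z)\,a(\lambda).
\]
The $\rho_{kl}^{\epsilon\epsilon'}$ are linear combinations of $1$ and of
coefficients of $j$, so they are $Q$-periodic in $z$. The constant term shows
that $f$ is a finite sum of functions with multipliers.

Suppose that a forbidden multiplier $v$ occurs in $f$. Extract its component
and fix generic $z$ and $h_1$. We get $Da=a$, where $D$ is a linear combination
of monomials $\partial_k^\epsilon\partial_l^{\epsilon'}$ with
$v_k^\epsilon v_l^{\epsilon'}=v$. By Step~1, each monomial has an inactive
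factor, and if $\epsilon\ne\epsilon'$ its other factor is active. In the latter
case, we move the active factor to the right by \eqref{dd}. By \eqref{Y}, its
value on $a$ is a combination of $a$ and of at most one derivative of $a$ of
the opposite sign.

Consequently $Da$ is a linear combination of vectors obtained from $a$ by one
or two operators $\partial^\epsilon$ of the same sign $\epsilon$, at least one
of which is inactive. By Step~2, each such vector is killed by
$\Pi^{-\epsilon}-\kappa$ for some $\kappa\ne1$. The product of these commuting
operators kills $Da$, but multiplies $a$ by a nonzero scalar. This contradicts
$Da=a$.

\smallskip\noindent\emph{Step 4. Conclusion.}

Let $a^{(1)}=\sum a_kE_k$. By \eqref{Z1}, the part of $Z$ of total degree one
is $\Delta_S(a^{(1)}(\lambda))j-j\,a_2^{(1)}(\lambda)$. So the part
$Z_k^{(2)}$ of $Z_k$ of degree two has only active multipliers.

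Let $i\in I_+$ and $l\in I_-$ be linked, and consider \eqref{B} in degree two.
For the node $i$, the term $\phi_i^-Z_i^{(2)}$ has only forbidden multipliers.
By Steps 1 and 3 the other terms have none, so $Z_i^{(2)}=0$. For the node $l$,
the same argument gives $Z_l^{(2)}+E_la^{(1)}=0$. Therefore
\begin{align*}
 \beta_i\big(a^{(2)}(z-\alpha_i)-a^{(2)}(z)\big)&=-\phi_i^+\,E_ia^{(1)},\\
 \beta_l\big(a^{(2)}(z-\alpha_l)-a^{(2)}(z)\big)&=-q_{ll}\phi_l^-\,E_la^{(1)}.
\end{align*}
Since $a_{il}\ne0$, the products $E_iE_l$ and $E_lE_i$ form a basis of their
weight space. By the first equation, the coefficient of $E_lE_i$ in $a^{(2)}$
is $\alpha_i$-periodic. By the second, so is $\phi_l^-a_i$. As
$\phi_l^-(\alpha_i)=q_{il}^{-1}=1$, the function $a_i$ is $\alpha_i$-periodic.
But $v_i^-$ is inactive, so \eqref{comp} gives $a_i^{v_i^+}=\phi_i^+$, which is
not $\alpha_i$-periodic. This is the required contradiction.
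\end{proof}

\subsection{Necessity and uniqueness}

\begin{proposition}\label{nec}
If a solution of Vertex type exists, then $\g$ is $A_r$ or $A_r^{(1)}$, the map
$\tau$ is an orientation, and \eqref{BD} holds. Up to Cartan gauge
transformations, the solution is determined by $\tau$ and, in type $A_r$, by
the sign of the chain.
\end{proposition}

\begin{proof}
By Lemma~\ref{nolink}, \eqref{qkl} holds for all $k\ne l$. From
$q_{kl}q_{lk}=q_{kk}^{a_{kl}}$ we get
$a_{kl}=-\delta_{l,\tau k}-\delta_{k,\tau l}$. The Dynkin diagram is connected,
so $I$ is a single chain and $\g=A_r$, or a single cycle and $\g=A_r^{(1)}$. In
both cases $\tau$ is an orientation.

If $l=\tau k$, then \eqref{comp} gives
$(j_{ik}+\delta_{ik})\phi_k^+=j_{il}\phi_l^-\ne0$ for some $i$. Since $j$ is
$\QC$-invariant, so is $\phi_k^+/\phi_l^-$. This is \eqref{BD}. Hence $\omega$
is given on $\QC$ by \eqref{omega}, and it determines $\tau$. By
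Lemma~\ref{normal} we may use one fixed $\sigma$ for each $\tau$.

The constants \eqref{beta} determine $b$. For a cycle or a positive chain,
\eqref{Y} reads
\begin{equation}\label{eqa}
 \big(\partial_k^+-c_k(\lambda)\,\partial_{\tau k}^-\big)a(\lambda)
 =\phi_k^+(\lambda)\,a(\lambda),\qquad k\in I.
\end{equation}
This determines $a$, by Lemma~\ref{inj}(b),(c). Finally $N$ determines $j$. The
symmetry \eqref{bar} reduces the case of a negative chain to that of a positive
chain for $q^{-1}$, with the opposite orientation.
\end{proof}

\section{Construction of the Universal Vertex-IRF Transformation}

Let $\g$ be $A_r$ or $A_r^{(1)}$, let $\tau$ be an orientation, and let
$\sigma$ satisfy \eqref{BD}. Define $j$ by \eqref{Jtau} and $\beta_l$ by
\eqref{beta}. By \eqref{omega}, each Serre relation has a factor
$\mathrm L-\mathrm R$. So any assignment of scalars to the generators defines a
character of $\U^+$ or of $\U^-$. These are the characters of \cite{Sev}.

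\begin{lemma}\label{prod}
Let $C$ be a series in $\U^+$ with constant term $1$ and with coefficients in
an algebra over the field generated by the $c_k$. Assume that
$\partial_k^+C=\epsilon_kC$ and $\partial_k^-C=\ad_k^-(C)\epsilon_k$, for some
elements $\epsilon_k$ of that algebra. Then the solution of $X=C\,\theta(X)$
with constant term $1$ satisfies
$(\partial_k^+-c_k\partial_{\tau k}^-)X=\epsilon_kX$.
\end{lemma}

\begin{proof}
Let $d_k=(\partial_k^+-c_k\partial^-_{\tau k}-\epsilon_k)X$. The Leibniz rule,
\eqref{dtheta} and the equality $\ad_k^+=\ad_{\tau k}^-$ give
$d_k=c_k\,\ad_k^+(C)\,\theta(d_{\tau k})$. For a chain, $c_k=0$ at the last
node, so all the $d_k$ vanish. For a cycle, let $n$ be the lowest degree
occurring in some $d_k$. Going once round the cycle gives
$d_k^{(n)}=(\prod c_l)^{n+1}d_k^{(n)}$, so $d_k^{(n)}=0$.
\end{proof}

By \eqref{dR}, the lemma applies to $C=(\id\otimes\epsilon)(\hR_S)$, where
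$\epsilon$ is the character $F_k\mapsto\phi_k^+(\lambda)$. This defines a
solution $a(\lambda)$ of \eqref{eqa}. We write that equation as $Y_ka=a$, with
$Y_k=\phi_k^+(\lambda)^{-1}(\partial_k^+-c_k(\lambda)\partial^-_{\tau k})$. The
lemma also applies to $C=\theta_1(\hR_S)$, and gives
\begin{equation}\label{eqj}
 (\partial_k^+-c_k\partial_{\tau k}^-)\,j=c_k\,F_{\tau k,2}\,j,\qquad c_k=c_k(\lambda+h_2).
\end{equation}

\begin{lemma}\label{inZ}
The series $\widetilde Z=\Delta_S(a(\lambda))\,j\,a_2(\lambda)^{-1}$ lies in
$\mathcal Z$, and its part of degree zero in the second factor is
$a(z)\otimes1$.
\end{lemma}

\begin{proof}
On series whose first factor lies in $\U^+$, define
\[
 D_k^+=(K_{k,2}^+)^{-1}\partial_k^+,\qquad
 D_k^-=(K^-_{k,2})^{-1}(\partial_k^-+F_{k,2}).
\]
The commutation relations give
$D_k^\pm(\Delta_S(E_l)X)=\delta_{kl}X+\phi_k^\pm(\alpha_l)^{-1}\Delta_S(E_l)D_k^\pm X$.
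Hence the operator
$\mathcal Y_k=\phi_k^+(\lambda)^{-1}(D_k^+-c_k(\lambda)D_{\tau k}^-)$ satisfies
\[
 \mathcal Y_k(\Delta_S(x)X)=\Delta_S(Y_kx)X+\Delta_S(\ad_k^+x)\,\mathcal Y_kX,\qquad x\in\U^+.
\]
Equation \eqref{eqj} says that $\mathcal Y_kj=0$. Therefore
$\mathcal Y_k\widetilde Z=\widetilde Z$, that is,
\[
 (\partial_k^+-c_k\partial^-_{\tau k})\widetilde Z
 =\big(c_kF_{\tau k,2}+\phi_k^+(\lambda+h_2)\big)\widetilde Z,\qquad c_k=c_k(\lambda+h_2).
\]
The part of $\widetilde Z$ of degree zero in the first factor is $1$. By
Lemma~\ref{inj}, this system determines $\widetilde Z$ recursively, and each
step of the recursion stays in $\mathcal Z$. In degree zero in the second
factor, the system is \eqref{eqa} at $z=\lambda+h_2$.
\end{proof}

The next lemma takes the place of the hexagonal relation of \cite{BRT2}. It is
a symmetry under a simple reflection of $\lambda$; compare the link with the
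dynamical Weyl group in \cite{BRT1}.

\begin{lemma}\label{refla}
For generic $\lambda\in H_l$ we have $(E_l+\eta)\,a(\lambda)=\eta\,a(\lambda')$.
\end{lemma}

\begin{proof}
In the affine case $(\delta,\lambda)$ is not constant on $H_l$. So in all cases
$a$ is defined at $\lambda$ and $\lambda'$, and is determined there by
\eqref{eqa}. Put $t=-1/\eta=(1-q^{-2})\phi_l^+(\lambda)$. Since
$Y_k(\lambda')=q_{kl}Y_k(\lambda)$,
\[
 Y_k(\lambda')\big((1-tE_l)a(\lambda)\big)
 =q_{kl}\big(1-t\,Y_k(\lambda)E_l\big)\,a(\lambda)-tE_l\,a(\lambda),
\]
where $Y_k(\lambda)E_l$ is a scalar. We claim that
$q_{kl}(1-tY_k(\lambda)E_l)=1$. For $l=k$ the expression is $q^2\cdot q^{-2}$.
For $l=\tau k$ it is $q^{-2}(1+(1-q^{-2})q^2)$, because
$\phi_l^+(\lambda)=q^2\phi_l^-(\lambda)$ on $H_l$. For the other $l$ it is
$q_{kl}$, which equals $1$ by \eqref{omega}. So $(1-tE_l)a(\lambda)$ solves
\eqref{eqa} at $\lambda'$, and it equals $a(\lambda')$.
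\end{proof}

\begin{proposition}\label{exist}
There is an $M$ such that $(M,J_\tau)$ is a solution of Vertex type.
\end{proposition}

\begin{proof}
We first construct $b$, by inverting a Whittaker vector. Fix
$\rho\in\bigcap_lH_l$. In the Verma module of highest weight $z-\rho$, the
generator $E_l$ acts as $-\phi_l^+(\rho)^{-1}\nabla_l$. For generic $z$ there
is no singular vector in positive degree, so the action defines a perfect
pairing $\U_n^+\times\U_n^-\to\C$. Every character of $\U^+$ is thus
represented by a series $w(z)=1+\cdots$ in $\U^-$, meromorphic in $z$, on which
$\U^+$ acts by that character. Choose the character for which
$\nabla_lw=-\beta_lw$. Then on $H_l$
\[
 (E_l+\eta)\,w(\lambda+h)=w(\lambda'+h)\,E_l .
\]
So $N_-=w(\lambda+h)^{-1}$ satisfies \eqref{reflb}, and hence \eqref{eqb}.

By Lemma~\ref{refla} and the $Q$-periodicity of $j$, on $H_l$ we have
\[
 (\Delta_SE_l+\eta)\widetilde Z(\lambda)
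 =\eta\,\widetilde Z(\lambda')\,a_2(\lambda')a_2(\lambda)^{-1}
 =\widetilde Z(\lambda')(E_{l,2}+\eta).
\]
By Lemmas~\ref{inZ} and \ref{Zlemma}, $\widetilde Z$ equals the series
\eqref{Z2}. This is \eqref{Z1}, so $M=q^{\sigma(h,\lambda)}N_-\,a$ solves
\eqref{CB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts 2 and 3]
Proposition~\ref{nec} gives the necessity in part~2, and bounds the number of
gauge classes by the number stated in part~3. Proposition~\ref{exist} and
\eqref{bar} give the solutions listed. It remains to see that they are
inequivalent.

Let $J^0$ be the Cartan part of $J$. For $\beta,\gamma\in\QC$, let
$d^{(i)}_\beta$ be the derivative in $h_i$ along $\beta$. The expression
$(d_\beta^{(1)}d^{(2)}_\gamma-d^{(1)}_\gamma d^{(2)}_\beta)\log_qJ^0$ is
invariant under Cartan gauge transformations, and it equals
$\omega(\beta,\gamma)$ when $J^0=S$. By \eqref{omega} it distinguishes the
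orientations. The coefficient of $e_k\otimes f_k$ in $J(J^0)^{-1}$ is also
invariant. In type $A_r$ it is $0$ for $J_\tau$ and $-1$ for
$\hR^{-1}J'_\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
The first statement is contained in Theorem~\ref{main}. Suppose that the
Belavin--Baxter cocycle with label $\aleph$ admits a coboundary. Then its
invariant $\omega|_{\QC}$ is that of an orientation. By \eqref{BD},
$v^-_{k+\aleph}=v_k^+=v^-_{k\pm1}$. The $v_k^-$ are distinct, so
$\aleph\equiv\pm1$ modulo $r+1$.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} and Proposition~\ref{adapted} determine all the generalized
coboundaries of \cite{BRT2} whose IRF cocycle is the standard one. The
restriction to type $A$ and to $\aleph=\pm1$ comes from \eqref{triv}: an active
multiplier is trivial on all but at most two simple roots.

Two questions are left open. The first is the classification when $\uF$ is
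replaced by the cocycle of a general Belavin--Drinfeld triple. The second is
convergence. Our solutions are formal series, as in \cite{BRT2}, and we have
not studied their action on completions of highest weight modules.

\section{Appendix}

\subsection{Proof of Lemma~\ref{normal}}

Put $n(s,t)=M_{1,1}(s,t-s)$ for $s,t\in\h^*$. The Cartan part of \eqref{CB}
shows that $n(s,t)n(t,t')/n(s,t')$ is the Cartan part of $J$. It is therefore
invariant under simultaneous translation of $s,t,t'$ by $L$.

The components of the divisor of $n$ of the form $\h^*\times D$ make up the
divisor of a meromorphic function $g(t)$, since the second Cousin problem is
solvable on $\h^*$. After dividing $n$ by $g(t)/g(s)$, we may assume that there
is no such component.

For $\beta\in L$, let $\varphi_\beta$ be the derivative of $\log n$ along
$(\beta,\beta)$. Then
$\varphi_\beta(s,t)+\varphi_\beta(t,t')=\varphi_\beta(s,t')$. So
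$\varphi_\beta(s,t)=p_\beta(t)-p_\beta(s)$, with $p_\beta$ meromorphic and
linear in $\beta$. A polar divisor $D$ of $p_\beta$ would put $\h^*\times D$ in
the divisor of $n$, so $p_\beta$ is entire.

Write $d_\gamma$ for the derivative along $\gamma$. Derivatives of $\log n$
commute, so $d_\gamma p_\beta-d_\beta p_\gamma$ takes the same value at $s$ and
at $t$. It is thus a constant skew form on $L$. Let $\sigma$ be any bilinear
form such that $\omega(\gamma,\beta)\log q$ equals this constant. By the
Poincar\'e lemma along $L$, there is an entire function $G$ with
$d_\beta G(t)=p_\beta(t)-\sigma(t,\beta)\log q$ for all $\beta\in L$. Then
\[
 u=n(s,t)\,e^{G(s)-G(t)}\,q^{-\sigma(t-s,s)}
\]
is invariant under simultaneous translation by $L$. The Cartan gauge
transformation given by $e^{-G}$ and $u^{-1}$ brings $M_{1,1}$ to
$q^{\sigma(h,\lambda)}$. \qed

\subsection{Proof of Proposition~\ref{adapted}}

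We let all series act on tensor products of Verma modules, with $\lambda$ and
the highest weights outside a countable union of hypersurfaces. Triangular
series preserve the total degree, so they act both on these modules and on
their completions. The series $M$ maps a module to its completion. Identities
between series can be tested in this way.

Apply $(\Delta\otimes\id)\Delta(M)$ to both sides of the cocycle equation for
$J$. Use \eqref{CB}, the weight zero property of $\uF$, and \eqref{QDCE}. After
cancelling $(\Delta\otimes\id)(\uF)$, we obtain
\[
 \Delta(M)_{12}(\lambda+h_3)\,\big[J_{12}(\lambda+h_3),M_3\big]=0 .
\]
Hence $\Delta(M)(\lambda)\big(J(\lambda)-J(\lambda-\gamma)\big)=0$ for every
weight $\gamma$ of $M$.

As in Lemma~\ref{gauss}, the terms $(y\otimes1)c(1\otimes x)$ of \eqref{CB}
show that the matrix $(M_{y,x})$ has rank one. So $M=M_-M_{1,1}M_+$, where
$M_-$ and $M_+$ are series in the $f_k$ and in the $e_k$ with Cartan part $1$.
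Therefore $\Delta(M)$ is injective, and $J(\lambda-\gamma)=J(\lambda)$.

For some integer $m\geq1$, each coefficient of $J(\lambda+t\gamma)$ is a
rational function of $q^{t/m}$. It is invariant under $t\mapsto t+1$, and
$q^{1/m}$ is not a root of unity, so it does not depend on $t$. Thus $J$ is
invariant under the span of the weights of $M$. \qed

\end{document}
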